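\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ub}{\bar u}
\newcommand{\nb}{\bar n}
\newcommand{\Gc}{\Gamma_c}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\nn}{\nonumber}

\begin{document}

\begin{center}
{\Large\bf QCD Sum Rules on the Light-Cone,\\[6pt]
Conformal Symmetry and SCET to All Orders}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The heavy quark limit of the light-cone sum rules for $B\to\pi$ form factors
has been compared with soft-collinear effective theory at one loop, for
two-particle distribution amplitudes of twist 2 and 3. I extend this comparison
to all orders in $\alpha_s$ and to conformal partial waves of any twist, for
all terms not proportional to the $\beta$-function. A special conformal
transformation maps each partial wave onto a correlation function that
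factorises without endpoint divergences. Only twist 2 and 3 survive the heavy
quark limit. Every twist-3 wave is spin-symmetric, and its logarithms of $m_b$
are summed in closed form, to all logarithmic orders. For twist 2 the same
formula holds through next-to-leading logarithms and explains a single
logarithm left over in the one-loop comparison. For the lowest twist-3 wave I
also obtain the complete two-loop energy dependence, including the running
coupling.
\end{abstract}

\section{Introduction and Some History}

The $B\to\pi$ form factors at large recoil enter the determination of
$|V_{ub}|$ and the predictions for rare decays. QCD sum rules on the light-cone
(LCSRs) express them through $\pi$ distribution amplitudes (DAs). Chernyak and
Zhitnitsky observed that the soft contribution, in which the spectator quark
stays slow, has the same power of $m_b$ as hard-gluon exchange \cite{CZ}. The
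one-loop corrections of twist 2 \cite{NLO2} and twist 3 \cite{NLO3} contain
both mechanisms. In soft-collinear effective theory (SCET), the form factors
are instead split into a factorisable term and a spin-symmetric soft form factor
\cite{BF,SCET}. Attempts to factorise the latter lead to endpoint divergences
\cite{BF,LaNe}.

Ball \cite{Ball} compared the two descriptions to $O(\alpha_s)$, at $q^2=0$ and
infinite Borel parameter, for the two-particle DAs of twist 2 and 3. She showed
that the sum rules obey the SCET symmetry relations. Three points remained
open. The spin-symmetry of the three-particle terms was expected, but not
derived. A single logarithm of $m_b$ was not accounted for by the SCET
Wilson-coefficients. Finally, there was no method for resumming the logarithms
in the sum rules.

Since then the $\beta_0\alpha_s^2$ correction of twist 2 has been calculated
\cite{Bharucha}. As far as I know, the published twist-3 terms stop at one loop.
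Sum rules with B meson DAs have been introduced \cite{DFH,KMO}, and these also
contain logarithms that the standard renormalisation group does not sum
\cite{DFH}. The most advanced all-order result for a soft form factor is due to
Bell, B\"oer, Feldmann, Horstmann and Shtabovenko \cite{Bell}. They summed the
leading double logarithms for nonrelativistic $B_c\to\eta_c$ transitions, and
they note that an all-order renormalised factorisation theorem is unknown.

In this paper I solve the corresponding problem for the conformal partial waves
of the sum rule. A static quark preserves one special conformal generator.
Braun, Ji and Manashov used this generator to determine the evolution kernel of
the B meson DA \cite{BM,BJM}. I use it to move an operator that absorbs the
$\pi$ from null infinity to a finite distance, where ordinary factorisation
applies. Conformal maps involving null infinity are familiar from energy
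correlations \cite{EEC}.

The all-order results concern the conformal limit of QCD, defined in Sec.~2,
and hold for each partial wave separately. They take the standard SCET
factorisation statements as input, and they say nothing about the accuracy of
quark-hadron duality. Within this scope I answer the following questions:
\begin{itemize}
\item Which twists survive for $m_b\to\infty$, and which of them break
spin-symmetry?
\item What is the sum of all logarithms of $m_b$?
\item How large are the resulting two-loop terms?
\end{itemize}
Section 2 fixes the notation and lists the inputs. Section 3 contains the
all-order results and their derivation. Section 4 gives the one- and two-loop
expansions, and Sec.~5 concludes. The fixed-order calculations are in the
appendices.

\section{Definitions and Framework}

I neglect the masses of the light quarks and of the $\pi$. Let
$v=(n+\nb)/2$ be the B meson velocity and $p=En$ the $\pi$ momentum, with
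$n^2=\nb^2=0$ and $n\cdot\nb=2$. I write $a=\alpha_s/(4\pi)$, $a_s=C_Fa$ and
$\ub=1-u$. The limit $m_b\to\infty$ is taken at fixed $E/m_b$, with Borel
parameter $M^2=2m_b/t$ and continuum threshold $s_0=m_b^2+2m_b\omega_0$. The
Borel transformation then places the static B current $j_B$ a Euclidean time
$t$ before the weak current. With $\bar\Lambda=m_B-m_b$, the sum rules for
$f_i$, $i\in\{+,-,T\}$, read
\begin{equation}\label{SR}
2Ef_Bf_i\,e^{-\bar\Lambda t}=\int_0^{\omega_0}\!d\omega\,e^{-\omega t}
\rho_i(\omega),\qquad
\Pi_i(E,t)=\int_0^\infty\!d\omega\,e^{-\omega t}\rho_i(\omega),
\end{equation}
where $\Pi_i$ is the vacuum-to-$\pi$ correlation function of the two currents.
In the notation of Ref.~\cite{Ball}, with $\mu_\pi^2=-2\langle\bar qq\rangle/f_\pi$,
the tree-level result is
\begin{equation}\label{tree}
\Pi_+=-\frac{f_\pi\phi_\pi'(1)}{Et^2}+\frac{\mu_\pi^2\phi_p(1)}{Et}.
\end{equation}

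Each order of perturbation theory is a polynomial in the number of flavours
$n_f$. One can trade $n_f$ for $b=\beta_0+\beta_1a+\dots$ and write any
quantity as its value at $b=0$ plus $b$ times a power series. The first term is
the {\em conformal limit}. In it the coupling does not run and correlation
functions are conformally covariant \cite{BKM}.

The light-cone expansion is linear in the $\pi$ matrix elements of local
operators. These operators decompose into conformal primaries and their total
derivatives. Since $p^2=0$, only symmetric traceless primaries have a matrix
element. For such a primary of spin $S$ and canonical twist $\tau$, let $O$ be
the component with all indices contracted with $\nb$, and define
\begin{equation}\label{waves}
\langle\pi|O|0\rangle=f_O\,(2E)^S,\qquad
\mu\frac{df_O}{d\mu}=-\gamma_Of_O,\qquad
\Pi_i=\sum_Of_O\,\Pi_{i,O}.
\end{equation}
The terms of this sum are the {\em partial waves}. For twist 2 the $f_O$ are
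the Gegenbauer moments in the conformal scheme \cite{BKM,Mueller}. For twist 3
the lowest wave is $P=\bar ui\gamma_5d$, with $f_P=\mu_\pi^2$, and all others
belong to three-particle operators. At lowest order the DA of each wave is the
usual polynomial. At higher orders it acquires endpoint logarithms, which have
to be included when comparing with Ref.~\cite{Ball}.

I use three results from the literature.

\medskip\noindent
{\bf (A) Hard matching} \cite{BF,SCET}. Integrating out the scale $m_b$ gives
\begin{equation}\label{hard}
\Pi_i=K\left[C_i\,Z+C_i^B\otimes Z^B+\dots\right],\qquad
\mu\frac{dC_i}{d\mu}=\left[\Gc\ln\frac{2E}{\mu}+\gamma_H\right]C_i .
\end{equation}
Here $Z$ and $Z^B$ are the correlation functions of $j_B$ with the SCET currents
$\bar\chi h_v$ and $\bar\chi\slashed{A}_\perp h_v/(2E)$, and the dots denote
higher currents. The factor $K$ matches the B current onto $j_B$, and $\Gc$ is
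the cusp anomalous dimension. The function $Z=\sum f_OZ_O$ is the same for all
$i$ and gives the sum rule for the soft form factor. I write
$\mu\,dj_B/d\mu=-\gamma_Fj_B$, so that $j_B$ has dimension
$\Delta_B=3/2+\gamma_F$.

\medskip\noindent
{\bf (B) Factorisation at hard-collinear virtuality} \cite{Bgamma,DFH}. Replace
the $\pi$ by a local colour-singlet source of energy $E$ and virtuality of order
$E/t$. The product of this source and a SCET current is a sum of jet functions
convoluted with heavy-light operators on the light-ray $n$, ordered by twist.
This is an ordinary light-cone expansion. The jet functions are regular at
vanishing soft momentum because the source is off-shell. The cited papers use
bilinear sources, but the argument requires only that the source is local and
colourless.

\medskip\noindent
{\bf (C) The heavy-light evolution kernel} \cite{BM,BJM}. Put the light quark
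of the leading-twist operator, which defines the DA $\phi_+^B$, at the position
$-izn/2$. The operator obeys $\mu\,d/d\mu=-\cH$, and to all orders
\begin{equation}\label{logK}
\cH=\Gc\ln\frac{\mu e^{2\gamma_E}\cK}{2}+\Gamma_+ .
\end{equation}
Here $\Gamma_+$ is a constant, and $\cK=z^2\partial_z+2z+O(a)$ is the exact
generator of special conformal transformations along $v$, with eigenvalues
$s>0$. Equation (\ref{logK}) follows from
\begin{equation}\label{comm}
[\cK,\cH]=0,\qquad[{\cal D},\cH]=\Gc,\qquad[{\cal D},\cK]=\cK,
\end{equation}
where ${\cal D}$ rescales positions on the light-ray. The kernel is now known
to three loops \cite{three}.

\medskip
The one-loop anomalous dimensions are $\Gc=4a_s$, $\gamma_H=\Gamma_+=-5a_s$,
$\gamma_F=-3a_s$ and $\gamma_P=-6a_s$. Following Ref.~\cite{LiuN}, I define
$\gamma'=\Gamma_+-\gamma_H$ and $\gamma_\eta=\Gamma_+-\gamma_F$. I also need
\begin{equation}
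L_M=\ln\frac{4E}{\mu^2te^{\gamma_E}},\qquad
L_t=\ln\frac{\mu te^{\gamma_E}}{2},\qquad
L=L_M+2L_t=\ln(Ete^{\gamma_E}).
\end{equation}

\section{Light-Cone Sum Rules vs.\ SCET -- All Orders}

Throughout this section $b=0$. Put $\nu=\lfloor\tau/2\rfloor$ and
$\kappa=\tau-\nu$. The first result is that, to every order in $a$ and up to
logarithms,
\begin{equation}\label{power}
\Pi_{i,O}=O(E^{-\nu}),\qquad\mbox{and for odd $\tau$}\quad
\Pi_{i,O}=KC_i\,Z_O+O(E^{-\nu-1}).
\end{equation}
The second result gives the leading term of $Z_O$, for every odd $\tau$ and for
$\tau=2$:
\begin{align}
Z_O={}&\frac{e^{-2\gamma_FL_t}}{E^{\nu}\,t^3}\int_0^\infty\!ds\,s^{\kappa-1}
e^{-s/t}\,U_O,\label{master}\\
U_O={}&N_O\exp\left[\frac{\Gc}{4}\,\ell_j^2-\frac{\gamma_O+\gamma'}{2}\,\ell_j
-\frac{\Gc}{2}\,\ell_s^2-\gamma_\eta\,\ell_s\right],\label{U}
\end{align}
where
\begin{equation}
\ell_j=\ln\frac{4E}{\mu^2se^{2\gamma_E}},\qquad
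\ell_s=\ln\frac{\mu se^{2\gamma_E}}{2},\qquad
\ell=\ell_j+2\ell_s=\ln(Ese^{2\gamma_E}).
\end{equation}
For odd $\tau$, the factor $N_O$ is a power series in $a$ with {\em no
logarithms}. For $\tau=2$, its term of order $a^m$, $m\ge1$, is a polynomial in
$\ell$ of degree at most $m-1$. The derivation has four steps.

\subsection*{Moving the $\pi$ to a finite distance}

Let $Q=\bar u\Gamma h_v$ be a local static current, and consider the vacuum
correlation functions
\begin{equation}
G=\langle0|O^\dagger(y)\,Q(0)\,j_B^\dagger(itv)|0\rangle,\qquad
D=\langle0|O^\dagger(y)\,O(0)|0\rangle,\qquad y=-\frac i2(zn+w\nb).
\end{equation}
For $z,w>0$, an intermediate state of momentum $p'$ has the weight
$\exp(-wE-z\,n\cdot p'/2)$, with $E=\nb\cdot p'/2$. Write
$G=\int_0^\infty dE\,e^{-wE}\tilde G$, likewise for $D$, and define
\begin{equation}\label{R}
R_O(E,z,t)=(2E)^S\,\tilde G/\tilde D .
\end{equation}
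The function $\tilde G$ is that of a three-point sum rule, with Borel parameter
$4E/z$ in the $\pi$ channel.

For $z\to\infty$, $R_O$ becomes the partial wave of the LCSR. To see this,
expand $Qj_B^\dagger$ in local operators. Members of other conformal multiplets
are orthogonal to $O$. A member of the multiplet of $O$ with collinear twist
$\tau'$ contributes with the power $z^{-(\tau+\tau')/2-\gamma_O}$, by boost and
scale invariance. Thus only the operators $(i\nb\cdot\partial)^mO$ survive in
the ratio. These are also the only members with a $\pi$ matrix element, and each
derivative gives the same factor $\propto E$ in both cases.

Now apply a special conformal transformation along $v$. It fixes the origin and
maps the static Wilson line into itself. On the coordinates it acts as
$1/z\to1/z+c$, $1/w\to1/w+c$ and $1/t\to1/t-c$. The Jacobian factors of
$O^\dagger$ cancel in $G/D$. The choice $c=-1/z$ gives the exact identity
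\begin{equation}\label{exact}
\frac GD(w,z,t)=\left(\frac{t'}{t}\right)^{2\Delta_B}\frac GD(w',\infty,t'),
\qquad\frac1{t'}=\frac1t+\frac1z,\quad\frac1{w'}=\frac1w-\frac1z .
\end{equation}
The expansion at large $E$ is the expansion at small $w$. Since
$w'=w+O(w^2/z)$, replacing $w'$ by $w$ causes a relative error $O(1/(Ez))$.

The same holds for any other local static current. If all currents are
normalised to dimension three by powers of $E$, the transformation changes each
of them by $O(1/(Ez))$ times such currents, because its generator lowers the
dimension by one. The moments of the SCET currents are related to the local
currents by a matching that is invertible in perturbation theory, so they
inherit this property. From now on let $R_O$ refer to $\bar\chi h_v$. At leading
power,
\begin{equation}\label{map}
R_O(E,z,t)=\left(\frac{t'}{t}\right)^{2\Delta_B}Z_O(E,t'),
\end{equation}
and the analogous relation holds for $Z_O^B$. In particular, the limits
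$z\to\infty$ and $E\to\infty$ commute. We may therefore calculate at $z\sim t$,
where the source is hard-collinear and (B) applies.

\subsection*{Counting powers}

Consider a general SCET current and a general light-ray operator in (B). Let
their light fields have dimensions $d_c,d_s$ and light-cone spins $s_c,s_s$, with
respect to $\nb$ and $n$, respectively. Their twists are $\tau_c=d_c-s_c$ and
$\tau_s=d_s-s_s$. The hard-collinear sector is invariant under the boost
$E\to\lambda E$, $z\to\lambda z$. After including the factor $(2E)^S/\tilde D$,
the jet function therefore has the form
\begin{equation}\label{jet}
J=E^\alpha z^{-\beta}\,\hat J\!\left(\{u_k\},\frac{E}{z\mu^2}\right).
\end{equation}
The $u_k$ are the positions of the soft fields in units of $z$, and the last
argument enters through logarithms. Dimensional analysis and boost invariance
give
\[
\alpha+\beta+d_s=d_c-\tau,\qquad\alpha-\beta-s_s=s_c .
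\]
The normalisation of the current supplies a further factor $E^{3/2-d_c}$. The
contribution to $\Pi_{i,O}$ thus scales as
\begin{equation}\label{count}
E^{(3-\tau-\tau_c-\tau_s)/2}.
\end{equation}
Soft fields in the current itself cost a factor $1/E$ per unit of dimension and
can be dropped.

The exponent in (\ref{count}) is an integer. Indeed, the integrands are rational
in the momenta, and half-integer powers of $E$ arise only from an odd number of
factors $k_\perp\sim\sqrt{E/z}$. Such terms integrate to zero, since
$y_\perp=0$. Also $\tau_c\ge1$ and $\tau_s\ge1$, because the current creates the
$u$ quark and the soft operator absorbs the spectator.

For odd $\tau$ the leading term therefore has $(\tau_c,\tau_s)=(1,1)$. This
means the current $\bar\chi h_v$ and the operator of $\phi_+^B$. Every other
term is suppressed by at least $1/E$. For even $\tau$ the leading terms are
$(1,2)$ and $(2,1)$. The first is $Z_O$, and it involves the operators of
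$\phi_-^B$ and of the three-particle B meson DA of the same twist. The second is
$Z_O^B$; a total transverse derivative of $\bar\chi$ has no $\pi$ matrix element.
Together with (\ref{map}), this establishes (\ref{power}).

\subsection*{An evolution equation in the energy}

We now have $R_O=J\otimes\Phi$, where $\Phi$ is the correlation function of the
light-ray operator with $j_B$. By (\ref{waves}), (\ref{hard}) and (\ref{R}),
\begin{equation}\label{RG}
\mu\partial_\mu R_O=\left[\Gc\ln\frac{\mu}{2E}-\gamma_H-\gamma_F+\gamma_O\right]R_O,
\qquad\mu\partial_\mu\Phi=-(\cH+\gamma_F)\Phi .
\end{equation}
The function $\Phi$ does not depend on $E$. Since the coupling does not run,
(\ref{jet}) implies $E\partial_EJ=-\nu J-\frac12\mu\partial_\mu J$. Eliminating
$\mu\partial_\mu J$ with (\ref{RG}), I find
\begin{equation}\label{energy}
(E\partial_E+\nu)R_O=-\frac12\left[\Gc\ln\frac{\mu}{2E}-\gamma_H+\gamma_O\right]R_O
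-\frac12\,J\otimes\cH\Phi .
\end{equation}
The last term can be expressed through $R_O$ by means of the conformal Ward
identity
\begin{equation}\label{ward}
\cK\Phi=(t^2\partial_t+2\Delta_Bt)\,\Phi .
\end{equation}
The sign and normalisation can be checked on the free correlation function
$\Phi\propto1/[t(z+t)^2]$. Equation (\ref{ward}) says that the component of
$\Phi$ with eigenvalue $s$ of $\cK$ depends on $t$ as $t^{-2\Delta_B}e^{-s/t}$.
In a Laplace representation in $1/t$, the operator $\ln\cK$ is therefore
multiplication by $\ln s$.

\subsection*{The solution}

The function $Z_O$ has mass dimension $3-\tau$. At each order in $a$, the
product $E^\nu t^3e^{2\gamma_FL_t}Z_O$ is thus $t^\kappa$ times a polynomial in
logarithms. Since $\kappa>0$, there is a unique representation (\ref{master}) in
which $U_O$ is, order by order, a polynomial in $\ell_j$ and $\ell_s$. By
(\ref{map}), $R_O$ has the same representation with an extra factor $e^{-s/z}$.

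For odd $\tau$ the kernel is (\ref{logK}), so $\cH$ multiplies the integrand by
$\Gc\ell_s+\Gamma_+$. Using $\ln(2E/\mu)=\ell_j+\ell_s$, Eq.~(\ref{energy}) and
the first equation in (\ref{RG}) become
\begin{align}
\frac{\partial U_O}{\partial\ell_j}&=\frac12\left(\Gc\ell_j-\gamma_O-\gamma'\right)U_O,
\label{e1}\\
\frac{\partial U_O}{\partial\ell_s}-2\frac{\partial U_O}{\partial\ell_j}
&=\left[-\Gc(\ell_j+\ell_s)-\gamma_H+\gamma_F+\gamma_O\right]U_O.\label{e2}
\end{align}
It follows that $\partial U_O/\partial\ell_s=-(\Gc\ell_s+\gamma_\eta)U_O$.
Integration gives (\ref{U}) with a constant $N_O$.

For $\tau=2$ the kernel acts on the two- and three-particle operators with
$\tau_s=2$. The relations (\ref{comm}) express the conformal algebra and the
fact that logarithms of $\mu z$ come only from the cusp at the origin. Neither
statement refers to the fields on the light-ray, so (\ref{comm}) applies to these
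operators too. Hence
\[
\hat\gamma=\cH-\Gc\ln\frac{\mu e^{2\gamma_E}\cK}{2}-\Gamma_+
\]
is $O(a)$, is independent of $\mu$, and commutes with ${\cal D}$, $\cK$ and
$\cH$. Write $U_O$ in the form (\ref{U}) with an unknown function $N_O$.
Equation (\ref{e2}) is unchanged and shows that $N_O$ depends only on $\ell$.
Iterating (\ref{energy}) shows that replacing $\Phi$ by $\hat\gamma^k\Phi$
replaces $N_O$ by $(-2\partial_\ell)^kN_O$.

At tree-level $\Phi$ has no three-particle component. On such
Wandzura--Wilczek solutions the one-loop kernel is (\ref{logK}), with the same
constant $\Gamma_+$ \cite{WW}. Therefore $\hat\gamma\Phi=O(a^2)$, and
$\partial_\ell^kN_O=O(a^{k+1})$ for $k\ge1$. This is the stated bound on the
degree, and it completes the derivation.

\bigskip
To obtain the sum rule (\ref{SR}) for any $\omega_0$ and $t$, one needs the
spectral density. It follows from (\ref{master}) by the replacement
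\begin{equation}
\frac{e^{-2\gamma_FL_t}}{t^3}\,e^{-s/t}\;\to\;
\left(\frac{\mu e^{\gamma_E}}{2}\right)^{-2\gamma_F}
\left(\frac\omega s\right)^{1+\gamma_F}{\rm J}_{2+2\gamma_F}(2\sqrt{\omega s}),
\end{equation}
where ${\rm J}$ is the Bessel function. The exponential in (\ref{U}) is a
decreasing Gaussian in $\ln s$, so the integral has no endpoint divergence.
Solving (\ref{hard}) for $C_i$, one also finds
\begin{equation}\label{sud}
C_i\,U_O=C_i\big|_{\mu=2E}\;N_O\exp\left[-\frac{\Gc}{4}\,\ell^2
-\frac{\Gamma_++\gamma_H}{2}\,\ell-\frac{\gamma_O}{2}\,\ell_j+\gamma_F\ell_s\right].
\end{equation}

In the conformal limit, and to all orders in $\alpha_s$, we have thus found the
following.
\begin{itemize}
\item A wave of twist $\tau$ is suppressed by at least
$m_b^{1-\lfloor\tau/2\rfloor}$ relative to the leading term, whatever the number
of partons.
\item All twist-3 waves, including the three-particle ones, can be absorbed into
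the soft form factor, as anticipated in Ref.~\cite{Ball}. Apart from the
coefficients $C_i$, only the twist-2 part of $Z^B$ breaks spin-symmetry at
leading power.
\item Each twist-3 wave is determined by anomalous dimensions and one constant.
The tree-level constants follow from (\ref{tree}). For instance, $N_P=1$, and
the wave with $f_O=\eta_3\mu_\pi^2$ has $N_O=30$ and
$\gamma_O=(2C_A+\frac{14}{3}C_F)a$ \cite{BBL}.
\item The Sudakov exponent is $-\Gc\ell^2/4$. This is half the exponent of $C_i$
evaluated at a soft scale. At leading order it agrees with the overall Sudakov
factor of Ref.~\cite{Bell}.
\item The term $\gamma_O\ell_j$ evolves $f_O$ to $\mu^2\sim E/t\sim M^2$. This
confirms the suggestion of Ref.~\cite{Ball} that the Borel parameter provides
the intermediate scale.
\end{itemize}

\section{Fixed-Order Results and Numerics}

The one-loop twist-2 sum rule tests the whole argument, since it was calculated
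with on-shell partons and a massive b quark. Consider the wave with Gegenbauer
index $k$ and anomalous dimension $\gamma_k$. Expanding (\ref{master}) gives
$E\partial_E\ln(EZ_k)=2a_sL_M-\gamma_k/2$. The spectral density of
$t^{-2}\ln(te^{\gamma_E})$ is $\omega(1-\ln\omega)$. In the finite-energy sum
rule of Ref.~\cite{Ball}, $\ln(te^{\gamma_E})$ is therefore replaced by
$3/2-\ln\omega_0$. At $\mu=2\omega_0$, and with $L_0=\ln(E/\omega_0)$, the
predicted logarithms are
\begin{equation}\label{pred}
a_s(L_0^2-3L_0)-\frac{\gamma_k}{2}L_0 .
\end{equation}
Part of this comes from the $O(a)$ correction to the DA. As shown in
App.~\ref{app:DA}, that correction multiplies the endpoint behaviour by
\begin{equation}\label{endp}
1+a_s\ln^2\ub+\frac{\gamma_k}{2}\ln\ub+\mbox{const}.
\end{equation}
The tree-level sum rule sets $\ub=\omega/E$ and averages with the weight
$2\omega/\omega_0^2$. This turns the logarithms in (\ref{endp}) into
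$a_s(L_0^2+L_0)-\gamma_kL_0/2$. Subtracting them from (\ref{pred}) leaves, for a
polynomial DA and for every $k$,
\begin{equation}
-4a_sL_0=-4a_s\ln\frac{m_b}{2\omega_0}\qquad(q^2=0).
\end{equation}
This is exactly the remainder found in Ref.~\cite{Ball} after removing the
logarithms of $C_i$ and $K$.

I now turn to the wave $P$, which dominates the twist-3 contribution. Its
one-loop normalisation, calculated in App.~\ref{app:P}, is
\begin{equation}\label{NP}
N_P=1+a_s\left(3+\frac{3\pi^2}{4}\right).
\end{equation}
The two-loop terms are most compact for the slope $X=E\partial_E\ln(EZ_P)$, taken
at fixed $t$ and $\mu$. Put $\lambda=\ln(s/t)+\gamma_E$, so that
$\ell_j=L_M-\lambda$ and $\ell_s=L_t+\lambda$. Then
\begin{equation}
X=\frac{\Gc}{2}\left(L_M-\langle\lambda\rangle\right)-\frac{\gamma_P+\gamma'}{2},
\end{equation}
where the average is taken with the weight
$se^{-s/t}[1-a_s\lambda^2-a_s(2L+1)\lambda+O(a^2)]$. At tree-level the first
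three cumulants of $\lambda$ are $1$, $\zeta_2-1$ and $2-2\zeta_3$. Hence
\begin{equation}\label{lam}
\langle\lambda\rangle=1-a_s\left[(2L+1)(\zeta_2-1)+2\zeta_2-2\zeta_3\right].
\end{equation}
At $\beta_0=0$, the coefficients of $C_Fa^2$ in $\Gc$, $\gamma'$ and $\gamma_P$
are $(\frac{16}{3}-8\zeta_2)C_A$, $(\frac{64}{9}-28\zeta_3)C_A$ and
$-3C_F-14C_A$, respectively \cite{BJM,LiuN,Tarrach}.

To this order one can also include the running coupling. I use the total
derivatives of $P$ and the three-particle operators as the independent twist-3
basis, in the $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$. The wave
$P$ is defined by giving their matrix elements the ratios they have at $b=0$.
The only missing two-loop term is then the quark-loop insertion, which is
calculated in App.~\ref{app:beta}. The complete result in QCD is
\begin{align}
X={}&C_Fa\,(2L_M+1)+C_Fa^2\left(C_FX_F+C_AX_A+\beta_0X_\beta\right)+O(a^3),
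\label{X}\\
X_F={}&4(\zeta_2-1)L+6\zeta_2-4\zeta_3-\frac12,\nn\\
X_A={}&\left(\frac83-4\zeta_2\right)L_M+\frac79+4\zeta_2+14\zeta_3,\nn\\
X_\beta={}&-L_M^2+\frac{10}{3}L_M-\frac{28}{9}-\zeta_2 .\nn
\end{align}
Together with (\ref{NP}) and the known two-loop matching coefficients
\cite{hard2}, this fixes every logarithm of $m_b$ in this wave at
$O(\alpha_s^2)$. The $E$-independent two-loop term of $EZ_P$ is not determined.

As an illustration, take $E=2.4\,$GeV and $1/t=0.7\,$GeV, so that $L=1.81$. The
choice $L_M=0$ corresponds to $\mu=1.94\,$GeV. With $\alpha_s=0.30$ and
$\beta_0=25/3$,
\begin{equation}
X=0.032\;(\mbox{one loop})+0.064\;(\mbox{two loops, conformal})
-0.030\;(\mbox{two loops, }\beta_0).
\end{equation}
The slope $X$ depends on $\mu$ and is not an observable by itself. At this
scale, however, the two-loop term is as large as the one-loop term, and the
$\beta_0$ part alone would give it the wrong sign.

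\section{Summary and Conclusions}

In the conformal limit, a sum rule with $\pi$ DAs and a correlation function
with B meson DAs are related by the coordinate transformation (\ref{exact}).
This extends the one-loop comparison between LCSRs and SCET to all orders, to
partial waves of all twists, and to any Borel parameter and large recoil energy.
It also gives a closed evolution equation in the energy. Its solution,
Eqs.~(\ref{master}) and (\ref{U}), is a renormalised and convergent
factorisation formula for partial waves of the soft form factor sum rule. For
twist 3 it contains all logarithms. For twist 2 it leaves undetermined the
logarithms $a^m\ell^k$ with $k<m$ in $N_O$, which depend on the evolution of the
subleading B meson DAs.

Two limitations remain. First, the terms proportional to the $\beta$-function
have been obtained only at two loops and for the wave $P$. With a running
coupling the waves mix, so these terms do not follow from changing the scale of
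$\alpha_s$ in (\ref{U}). Second, the results apply to finite sums of partial
waves. An infinite sum can change the endpoint behaviour of the DA, as
(\ref{endp}) illustrates, and need not commute with $m_b\to\infty$. I therefore
do not claim a factorisation theorem for the physical soft form factor.

\appendix
\numberwithin{equation}{section}

\section{The Wave $P$ at One and Two Loops}\label{app:P}

Equation (\ref{map}) can also be used at $t\to\infty$, where $t'=z$. This gives
$Z_P$ without reference to (\ref{logK}) or (\ref{ward}).

Let the source have $p^2=-2E\sigma$, and let $l$ be the $n$ component of the
spectator momentum. Put $L_p=\ln(2E\sigma/\mu^2)$ and
$L_r=\ln(2E(\sigma+l)/\mu^2)$. The tree-level jet function is $1/(\sigma+l)$. In
Feynman gauge, the renormalised relative corrections are, in units of $a_s$,
\begin{align}
\mbox{self-energy:}&\quad L_r-1,\nn\\
\mbox{Wilson line:}&\quad L_r^2-2L_r+4-\zeta_2,\nn\\
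\mbox{vertex of $P$:}&\quad 2-2L_r-\frac\sigma l\,(L_r^2-L_p^2).\label{diag}
\end{align}
The first two also occur in the inclusive quark jet function \cite{BaMa}. For
the third, let $q_{1,2}$ be the quark momenta at the vertex. In
$d=4-2\epsilon$ dimensions the numerator is
\begin{equation}\label{num}
\gamma^\alpha\slashed q_1\slashed q_2\gamma_\alpha
=2(q_1^2+q_2^2)-2p^2-2\epsilon\,\slashed q_1\slashed q_2 .
\end{equation}
Its three terms give $4-2L_r$, the triangle $-\sigma(L_r^2-L_p^2)/l$, and $-2$.
The diagram connecting the spectator to the Wilson line vanishes for the
$\phi_+^B$ projection.

The Borel transformation maps $\sigma^{\eta-1}$ to
$(z/2)^{-\eta}/\Gamma(1-\eta)$. A soft function $(z/2)^k$ corresponds to
$l^{-k-1}/\Gamma(-k)$ in momentum space. Generating the logarithms in
(\ref{diag}) by derivatives in $\eta$, one finds that the jet function
multiplies $z^k$ by $1+a_sj(k)$, with
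\begin{equation}
j(k)=L_M^2-3L_M+5-2\zeta_2-2L_MS_1(k+1)-S_1^2(k)-S_2(k).
\end{equation}
Here $S_m$ are the harmonic sums, and $L_M$, $L_t$ are evaluated at $t'=z$.

For $t\to\infty$, the function $\Phi$ is the two-point function of $j_B$ times
the short-distance coefficient of the light-ray operator. The remaining one-loop
factors are known:
\begin{align}
\mbox{light-ray coefficient \cite{KT}:}&\quad 1-a_s\left(2L_t^2+2L_t+\tfrac52\zeta_2\right),
\label{KT}\\
\langle j_Bj_B^\dagger\rangle\mbox{ at distance $t'$ \cite{static}:}&\quad
1+a_s\left(8+8\zeta_2+6L_t\right),\nn\\
\tilde D\mbox{ \cite{PP}:}&\quad 1+a_s(11-6L_M).\nn
\end{align}
Multiplying $1+a_sj(0)$ by the first two, dividing by the third, and renaming
$t'$ as $t$ gives
\begin{equation}\label{oneloop}
Z_P=\frac1{Et}\left\{1+a_s\left[L_M^2+L_M-2L_t^2+4L_t+2+\frac72\zeta_2\right]\right\}.
\end{equation}
The expansion of (\ref{master}) has the same logarithms, and for $N_P=1$ it has
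the constant $-1-\zeta_2$. The difference of the constants gives (\ref{NP}).

There is also a check at two loops. The explicit kernel of Ref.~\cite{BJM},
which was verified there by a diagrammatic calculation, gives at $\beta_0=0$
\[
\cH z^k=\left[\Gc\{L_t+1+\psi(k+2)-\psi(2)\}+\Gamma_++4a_s^2(3-\zeta_2)
+O(a^2k)\right]z^k .
\]
To evaluate $J\otimes\cH\Phi/(J\otimes\Phi)$, add two terms to the value at
$k=0$. The jet function acting on $\Gc L_t$ gives
\[
4a_s^2j'(0)=-4a_s^2\left[2L_M(\zeta_2-1)+2\zeta_3\right].
\]
The $\psi$-functions acting on (\ref{KT}) give
\[
-4a_s^2\left[(4L_t+2)(\zeta_2-1)+4-4\zeta_3\right].
\]
The sum is $\Gc(L_t+\langle\lambda\rangle)+\Gamma_+$, with
$\langle\lambda\rangle$ as in (\ref{lam}). Inserted in (\ref{energy}), it
reproduces $X_F$ and $X_A$.

\section{Endpoint Behaviour of the Twist-2 Waves}\label{app:DA}

To $O(a)$ and at $b=0$, the DA of the wave $k$ is
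$6u\ub\,[C_k^{3/2}+\sum_mB_{mk}C_m^{3/2}](2u-1)$. The sum runs over $m>k$ with
$m-k$ even, and \cite{Mueller}
\begin{align}
B_{mk}&=\frac{2m+3}{(m+1)(m+2)}\left\{
\frac{(k+1)(k+2)(8a_sA_{mk}-\gamma_k)}{(m-k)(m+k+3)}
+4a_s\left[A_{mk}-S_1(m+1)\right]\right\},\nn\\
A_{mk}&=\psi\!\left(\frac{m+k+4}{2}\right)-\psi\!\left(\frac{m-k}{2}\right)
+2\psi(m-k)-\psi(m+2)-\psi(1).
\end{align}
The logarithms of $\ub$ come from large $m$. There
$A_{mk}-S_1(m+1)\simeq-(k+1)(k+2)/m^2$ and
$C_m^{3/2}(2u-1)\simeq m\,{\rm J}_1(2m\sqrt{\ub})/(2\sqrt{\ub})$. Dividing by
$C_k^{3/2}(1)=(k+1)(k+2)/2$, the sum becomes, up to a constant,
\begin{equation}
\int_1^\infty\frac{dm}{m}\,\frac{{\rm J}_1(2m\sqrt{\ub})}{m\sqrt{\ub}}
\left[8a_s(\ln m+\gamma_E)-4a_s-\gamma_k\right].
\end{equation}
This is evaluated with the Mellin transform
\[
\int_0^\infty dm\,m^{\eta-1}\,\frac{{\rm J}_1(2mx)}{mx}
=\frac{x^{-\eta}\,\Gamma(\eta/2)}{2\,\Gamma(2-\eta/2)} .
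\]
The result is $4a_sY^2-(4a_s+\gamma_k)Y+\mbox{const}$, with $Y=(1-\ln\ub)/2$,
which is Eq.~(\ref{endp}).

\section{The $\beta_0$ Term}\label{app:beta}

A quark loop and its counterterm multiply the gluon propagator by
\begin{equation}\label{bubble}
\frac{\beta_0a}{\epsilon}\left[d_\epsilon\left(\frac{\mu^2}{-k^2}\right)^\epsilon-1\right],
\qquad d_\epsilon=1+\frac53\epsilon+\left(\frac{28}{9}-\frac{\zeta_2}{2}\right)\epsilon^2+\dots,
\end{equation}
where $n_f$ has been expressed through $\beta_0$. Longitudinal terms cancel by
gauge invariance. We thus need the one-gluon diagrams with an extra factor
$(-\mu^2/k^2)^{\delta-\epsilon}$, for $\delta=\epsilon$ and $\delta=2\epsilon$.

These diagrams do not mix the three-particle operators with $P$. Contracting the
gluon in $\nb_\alpha\nb^\beta\sigma^{\alpha\mu}G_{\beta\mu}$ with a quark of
momentum $q$ can only give $\slashed{\bar n}\slashed q$, which vanishes on-shell.
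The coefficient of $P$ is therefore the on-shell $q\bar q$ amplitude, averaged
over the free state created by $P$. Equivalently, it is the coefficient of
$\sigma^{1-\epsilon}$ in the three-point function for $\sigma\to0$.

The free soft function in $d$ dimensions is proportional to
$l^{1-\epsilon}e^{-lt/2}$. Convolution with $1/(\sigma+l)$ gives the tree-level
term $-\Gamma(\epsilon)\Gamma(1-\epsilon)\sigma^{1-\epsilon}$. Hard gluons belong
to $C_i$ and $K$. With a soft gluon the amplitude depends on $\ub$ and $E$ only
through $\ub E$, so it multiplies the tree-level term by a factor independent of
$E$. Only hard-collinear gluons contribute to $X$, and among the diagrams
(\ref{diag}) only the vertex has a cut in $\sigma$ at fixed $l$.

On this cut $q_1^2=q_2^2=0$ and $-k^2=2El\ub$. After the azimuthal average, the
numerator (\ref{num}) equals $-2p^2(1-\epsilon\ub)$, and the phase-space weight
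is $(u\ub)^{-\epsilon}$. The nonanalytic part of the vertex is therefore
\begin{equation}
-2a_se^{\epsilon\gamma_E}\Gamma(\epsilon)\left(\frac\sigma l\right)^{1-\epsilon}
\left(\frac{\mu^2}{2El}\right)^\delta
\int_0^1du\,u^{-\epsilon}\ub^{-1-\delta}(1-\epsilon\ub).
\end{equation}
Multiply by the propagator $1/l$, integrate with the soft function, and divide by
the tree-level term. The relative correction is
\begin{align}
H(\delta)&=2a_se^{\epsilon\gamma_E}\left(\frac{\mu^2t}{4E}\right)^\delta
\frac{(1-\delta)(1-\epsilon)\,\Gamma^2(-\delta)}{\Gamma(2-\delta-\epsilon)}\nn\\
&=\frac{2a_s}{\delta^2}\,e^{-\delta L_M}\left[1+\epsilon\delta
+\frac{\zeta_2}{2}(\delta^2-2\epsilon\delta-\epsilon^2)+\dots\right],
\end{align}
and it contributes $-\delta H(\delta)$ to $X$. At one loop the finite part is
$2a_sL_M$. The remaining term $a_s$ in (\ref{X}) belongs to the $O(a)$
three-particle component of the wave, which contains no $n_f$. At two loops,
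(\ref{bubble}) gives
\begin{equation}
\beta_0a\left[H(\epsilon)-2d_\epsilon H(2\epsilon)\right]
=\beta_0a\,a_s\left[\frac1{\epsilon^2}-\frac5{3\epsilon}
-L_M^2+\frac{10}{3}L_M-\frac{28}{9}-\zeta_2\right].
\end{equation}
The poles contain no logarithms and agree with the $\beta_0$ term of the two-loop
cusp anomalous dimension. They are removed by the renormalisation of
$\bar\chi h_v$, and the finite part is $X_\beta$.

\end{document}
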